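\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lan}{\textup{\textsf{lan-FA}}}
\newcommand{\zs}{\textup{\textsf{lan-ZS}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sign}{sign}

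\title{Krylov subspace methods with optimal memory\\ for matrix function approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many vectors must be stored in order to compute the $k$-step Lanczos approximation to $f(\vec A)\vec b$ for a symmetric matrix $\vec A$.
We give a single-pass algorithm, Lanczos-ZS, which reproduces this approximation to accuracy $\eps$ from $k$ matrix-vector products and $O(\log(1/\eps))$ stored vectors.
The bound holds for the sign function, the decaying exponential, all Stieltjes functions, and every function that is bounded and analytic in a fixed double sector about the real axis.
It does not depend on $k$, on the condition number, or on a spectral gap, and no spectral information is required.
In particular, the storage can be arbitrarily smaller than the degree needed to approximate $f$ by a rational function, which is what governs earlier methods.
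We also show that six vectors suffice if $O(\log(1/\eps))$ extra products are allowed, and that for an arbitrary $f$ the Lanczos approximation can be computed exactly with $m+5$ vectors and fewer than $k+k/m$ products.
Finally, we prove that these tradeoffs are optimal up to constant factors among deterministic Krylov subspace methods.
\end{abstract}

\section{Introduction}

Let $\vec A$ be a real symmetric $n\times n$ matrix that is available through matrix-vector products.
The usual way to compute $f(\vec A)\vec b$ is with a Krylov subspace method (KSM), which selects an approximation from
\[
\K_k:=\spn\{\vec b,\vec A\vec b,\ldots,\vec A^{k-1}\vec b\}.
\]
When $n$ is very large, the cost of a KSM is measured by two numbers: how many products with $\vec A$ it performs, and how many vectors of length $n$ it stores.

For linear systems these two costs do not compete.
Conjugate gradient (CG) \cite{HS52} and MINRES \cite{PS75} find optimal elements of $\K_k$ from $k$ products and a handful of vectors.
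For other functions, the method of choice is the Lanczos method for matrix function approximation (Lanczos-FA) \cite{DK89,Saad92}.
It adapts to the spectrum much as CG does, and for several classes of functions it is now known to be nearly optimal over $\K_k$ \cite{ACGMM24,Sch25,CP26}.
However, it combines the $k$ Lanczos vectors with coefficients that are known only at the end.
One must keep all of these vectors, or regenerate them in a second pass that doubles the number of products \cite{Bor00,FS08}.
Restarting \cite{FGS14} bounds the storage but changes the convergence.
The options are compared in \cite{GS21}.

Rational functions are an exception.
If the denominator has degree $d$, then $O(d)$ vectors suffice.
This is achieved by multishift CG \cite{EFLSV02}, by the Lanczos-OR and Lanczos-FA implementations of Chen, Greenbaum, Musco, and Musco \cite{CGMM23}, and by the rational Krylov compression of Casulli and Simunec \cite{CS24}.
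A general $f$ is then handled through a uniform rational approximation.
This calls for spectral bounds in advance, and it ties the storage to the conditioning of the problem.
For example, approximating the sign function to accuracy $\eps$ on $[-\kappa,-1]\cup[1,\kappa]$ takes degree $\Theta(\log(\kappa)\log(1/\eps))$ \cite{Zol77}, and approximating the square root on $[0,1]$ takes degree $\Theta(\log^2(1/\eps))$ \cite{New64}.

In this paper we show that the memory needed by Lanczos-FA is not governed by rational approximation.
We describe a method, Lanczos with zero shifts (Lanczos-ZS), which performs $k$ products and stores $\ell+5$ vectors for a parameter $\ell$.
Suppose $f$ is analytic and bounded by one off the imaginary axis, as the sign function is.
Then for \emph{every} symmetric $\vec A$, every unit vector $\vec b$, and every $k$, the output is within $210\,(2/3)^\ell$ of the Lanczos-FA iterate (Theorem~\ref{thm:main}).
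For Stieltjes functions of positive definite matrices the distance is at most $10\,\ell^{1/4}4^{-\ell}\|f(\vec A)\|_2$ (Theorem~\ref{thm:stieltjes}).
For instance, $21$ vectors reproduce the Lanczos-FA approximation to $\vec A^{-1/2}\vec b$ within $10^{-8}\|\vec A^{-1/2}\|_2$, however ill conditioned $\vec A$ is and however many iterations are run.

We then determine the whole tradeoff between the two costs.
Consider computing the $k$-th Lanczos-FA iterate for $\sign(x)$ or $x^{-1/2}$ to accuracy $\eps\le 1/2$, using $m\geq 6$ vectors and $k+E$ products.
Up to absolute constant factors, this is possible if and only if
\begin{equation}\label{eq:tradeoff}
m\,(E+1)\;\gtrsim\;\min\{k,\ \log(1/\eps)\}.
\end{equation}
Sufficiency is proved in Section~\ref{sec:const}, and necessity, for all deterministic KSMs, in Section~\ref{sec:lower}.
Thus the price of CG-like storage is an additive $\Theta(\log(1/\eps))$ products rather than a second pass.
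The same construction computes the exact Lanczos-FA iterate for any $f$ with $m+5$ vectors and fewer than $(1+1/m)k$ products.
It also lowers the storage for Lanczos-OR from the $2d+4$ vectors of \cite{CGMM23} to six, at the cost of $O(d)$ further products.

Our theorems assume exact arithmetic, and we count only vectors of length $n$; the remaining work and storage do not depend on $n$.
Rounding errors are discussed in Section~\ref{sec:fp}.

\subsection{The Lanczos algorithm and Gaussian quadrature}

After $t$ steps, and $t$ products with $\vec A$, the Lanczos algorithm has produced an orthonormal basis $\vec Q_t=[\vec q_0,\ldots,\vec q_{t-1}]$ of $\K_t$, a further vector $\vec q_t$, and a tridiagonal matrix $\vec T_t=\vec Q_t^\T\vec A\vec Q_t$ with
\[
\vec A\vec Q_t=\vec Q_t\vec T_t+\beta_{t-1}\vec q_t\vec e_{t-1}^\T .
\]
The recurrence itself needs three vectors: the last two Lanczos vectors and a work vector.
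We fix $k$ with $\dim\K_k=k$, and put $\vec q_k=\vec 0$ if $\beta_{k-1}=0$.
The Lanczos-FA iterates are
\[
\lan_t(f):=\vec Q_tf(\vec T_t)\vec e_0,\qquad t\leq k .
\]

Let $\mu_t$ be the probability measure on the eigenvalues of $\vec T_t$ for which $\int g\dd\mu_t=\vec e_0^\T g(\vec T_t)\vec e_0$.
It is a Gaussian quadrature rule.
We use the standard facts \cite{DK89,Saad92,GM09} that, for polynomials $p$ and $g$,
\begin{equation}\label{eq:exact}
p(\vec A)\vec b=\vec Q_tp(\vec T_t)\vec e_0\quad(\deg p<t),
\qquad
\vec b^\T g(\vec A)\vec b=\int g\dd\mu_t\quad(\deg g<2t).
\end{equation}

\subsection{Notation}

We take $\|\vec b\|_2=1$.
Entries of vectors and matrices are numbered from zero, $\vec e_j$ is a standard basis vector, and $[\vec x]_{:d}$ consists of the first $d$ entries of $\vec x$.
The extreme eigenvalues of $\vec A$ are $\lmin$ and $\lmax$.
Every function $f$ is real valued on its real domain.
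We write $\Pol_t$ for the complex polynomials of degree less than $t$, and give $\Pol_k$ the inner product $\langle p,q\rangle=\int\overline p q\dd\mu_k$ and norm $\|p\|$.
By \eqref{eq:exact}, the map $p\mapsto p(\vec A)\vec b$ is an isometry, and on $\Pol_t$ the inner product may be computed with $\mu_t$ in place of $\mu_k$.

\section{Matrix function approximation in logarithmic memory}\label{sec:main}

The coefficient of a Lanczos vector in $\lan_t(f)$ may keep changing for arbitrarily many steps after that vector appears.
We will instead use the Lanczos basis belonging to the starting vector $\vec A^\ell\vec b$.
Each vector of this basis has a coefficient that is almost final as soon as the vector can be formed, so it can be added to the output and discarded.
Only an $\ell$-dimensional complement has to be kept.

\begin{definition}\label{def:zs}
Fix $\ell\geq1$.
Let $w_{\ell+1},\ldots,w_k$ be the real polynomials obtained by applying Gram--Schmidt to $x^\ell,\ldots,x^{k-1}$, and put $\vec w_t:=w_t(\vec A)\vec b\in\K_t$.
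Let $\W_t$ be the orthogonal complement of $\spn\{\vec w_{\ell+1},\ldots,\vec w_t\}$ in $\K_t$, and let $\vec P_k$ be the orthogonal projector onto $\W_k$.
The Lanczos-ZS iterate is
\[
\zs_k(f,\ell):=\sum_{t=\ell+1}^k\vec w_t\vec w_t^\T\,\lan_t(f)+\vec P_k\,\lan_k(f).
\]
\end{definition}

If $\ell\geq k$, this is Lanczos-FA.
If $\ell=1$ and $f(x)=1/x$, the sum is the SYMMLQ iterate and the last term is the transfer to the CG point \cite{PS75}.
In general, the $\vec w_t$ are the vectors produced by an implicit restart \cite{Sor92} with $\ell$ shifts at zero, which explains the name.
Keeping a small subspace of $\K_t$ and accumulating the rest is the idea behind \cite{CS24}; we describe the relationship in Section~\ref{sec:compare}.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be analytic on $\C\setminus\ii\R$ with $\|f\|_\infty:=\sup_{z\notin\ii\R}|f(z)|<\infty$, and let $f(0)$ be arbitrary.
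Let $\ell\geq7$ and $\nu:=\lfloor(\ell-5)/2\rfloor$.
Then, for every symmetric $\vec A$ and every $k$,
\[
\|\lan_k(f)-\zs_k(f,\ell)\|_2\leq14\binom{3\nu}{\nu}^{-1/2}\|f\|_\infty\leq210\left(\frac23\right)^{\ell}\|f\|_\infty .
\]
\end{theorem}

The values of $f$ on the two half-planes need not be related.
The theorem therefore covers the sign function and, after a shift of $\vec A$, the spectral projector for any threshold, with no assumption on the gap.
If $\vec A$ is positive semidefinite, only the right half-plane matters.
Then $\|f\|_\infty=1$ for $f(x)=e^{-\tau x}$ and every $\tau>0$, and $\|f\|_\infty=f(0)$ for every bounded completely monotone function.

\subsection{Efficient computation of the iterate}

\begin{algorithm}[htb]
\caption{Lanczos-ZS}\label{alg:zs}
\begin{algorithmic}[1]
\State $\vec x\gets\vec 0$; $\vec V$ and $\vec U$ are empty
\For{$t=1,\ldots,k$}
\State take one Lanczos step to obtain $\vec T_t$ and $\vec q_t$
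\State $\vec V\gets[\vec V,\vec q_{t-1}]$, $\vec U\gets\operatorname{diag}(\vec U,1)$\label{line:append}
\If{$t>\ell$}
\State $\vec u\gets w_t(\vec T_t)\vec e_0$
\State choose a Householder reflector $\vec G$ whose last column is $\vec U^\T\vec u$
\State $\vec V\gets\vec V\vec G$, $\vec U\gets\vec U\vec G$
\State $\vec x\gets\vec x+(\vec u^\T f(\vec T_t)\vec e_0)\,\vec V\vec e_\ell$
\State delete the last columns of $\vec V$ and $\vec U$
\EndIf
\EndFor
\State \Return $\vec x+\vec V\vec U^\T f(\vec T_k)\vec e_0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:zs} returns $\zs_k(f,\ell)$.
It uses $k$ matrix-vector products, $\ell+5$ vectors of length $n$, and $O(\ell)$ vector operations per step.
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, the polynomial $w_t$ is determined by $\vec T_t$, and $\vec w_t=\vec Q_t\vec u$.
We claim that after step $t$ we have $\vec V=\vec Q_t\vec U$ and the columns of $\vec V$ are an orthonormal basis of $\W_t$.
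This is clear for $t\le\ell$.
For $t>\ell$, induction shows that after line~\ref{line:append} the $\ell+1$ columns of $\vec V$ are an orthonormal basis of $\W_{t-1}\oplus\spn\{\vec q_{t-1}\}=\W_t\oplus\spn\{\vec w_t\}$.
So $\vec U^\T\vec u=\vec V^\T\vec w_t$ is a unit vector, and the reflection makes $\vec w_t$ the last column.
This proves the claim and the formula for the output.
We store $\vec V$, $\vec x$, and the three vectors of the Lanczos recurrence, whose work vector also serves to apply $\vec G$ in place.
\end{proof}

\subsection{An expression for the error}

From Definition~\ref{def:zs} and \eqref{eq:exact},
\begin{equation}\label{eq:error}
\|\lan_k(f)-\zs_k(f,\ell)\|_2^2=\sum_{t=\ell+1}^k\delta_t(f)^2,
\qquad
\delta_t(f):=\int f\,w_t\dd(\mu_k-\mu_t).
\end{equation}
Each $\delta_t(f)$ is a quadrature error.
We will control it by means of
\[
D_t(z):=\int\frac{\mathrm d(\mu_k-\mu_t)(x)}{z-x},
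\qquad
\Phi_t(z):=\max_{0\neq p\in\Pol_t}\frac{|p(z)|^2}{\|p\|^2},
\qquad
\Psi_t(z):=\sum_{j=\ell+1}^t|w_j(z)|^2 .
\]
Note that $\Psi_t(z)$ is the maximum of $|p(z)|^2/\|p\|^2$ over the smaller space $x^\ell\Pol_{t-\ell}$.
If $g$ is a polynomial of degree at most $2t$, then $(g(z)-g(x))/(z-x)$ has degree less than $2t$ in $x$, so
\begin{equation}\label{eq:gD}
g(z)D_t(z)=\int\frac{g(x)}{z-x}\dd(\mu_k-\mu_t)(x).
\end{equation}
This gives the classical Weyl disk estimate \cite{Akh65}, whose proof we include.

\begin{lemma}\label{lem:weyl}
For $y>0$ we have $|D_t(\ii y)|\leq1/(y\,\Phi_t(\ii y))$.
If $\vec A$ is positive definite and $s\geq0$, then $|D_t(-s)|\leq1/((\lmin+s)\Phi_t(-s))$.
\end{lemma}

\begin{proof}
Let $p\in\Pol_t$ have norm one and $|p(z)|^2=\Phi_t(z)$, and use \eqref{eq:gD} with $g=p^2$.
Then $|g|$ has integral one against both $\mu_k$ and $\mu_t$, and $\int g\dd(\mu_k-\mu_t)=0$.
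For $z=\ii y$ we may therefore replace $1/(z-x)$ by $1/(z-x)-1/(2z)$, whose modulus is $1/(2y)$ for all real $x$.
For $z=-s$ we may take $p$ real, and then the two integrals in \eqref{eq:gD} both lie in $[-1/(\lmin+s),0]$.
\end{proof}

We are thus led to sums of $|w_t(z)|^2/\Phi_t(z)^2$.
The next lemma bounds such sums independently of the number of terms.

\begin{lemma}\label{lem:sum}
Fix $z\in\C$, positive integers $a,a'$, numbers $c,c'>0$, and a set $J\subseteq\{\ell+1,\ldots,k\}$.
Suppose that for each $t\in J$ there is $\xi\in(0,1)$, which may depend on $t$, with
\[
\frac{\Psi_t(z)}{\Phi_t(z)}\leq c\,\xi^{a},\qquad\frac1{\Phi_t(z)}\leq c'(1-\xi)^{a'} .
\]
Then
\[
\sum_{t\in J}\frac{|w_t(z)|^2}{\Phi_t(z)^2}\leq2cc'\binom{a+a'}{a}^{-1}.
\]
\end{lemma}

\begin{proof}
We omit the argument $z$.
By increasing $\xi$ we may assume that the second hypothesis is an equality.
The first then says that $\Psi_t\leq\psi(\xi)$, where $\psi(\xi):=(c/c')\,\xi^a(1-\xi)^{-a'}$ is an increasing bijection from $[0,1)$ to $[0,\infty)$.
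Hence $1/\Phi_t\leq c'(1-\psi^{-1}(u))^{a'}$ for all $u\in[0,\Psi_t]$.
The intervals $(\Psi_{t-1},\Psi_t]$ are disjoint and have lengths $|w_t|^2$.
So the sum is at most
\[
c'^2\int_0^\infty(1-\psi^{-1}(u))^{2a'}\dd u
=c'^2\int_0^1(1-\xi)^{2a'}\psi'(\xi)\dd\xi
=2a'cc'\int_0^1\xi^a(1-\xi)^{a'-1}\dd\xi ,
\]
where the last step is an integration by parts.
The final integral equals $a!\,(a'-1)!/(a+a')!$.
\end{proof}

\subsection{Bounds from harmonic Ritz values}

The two hypotheses of Lemma~\ref{lem:sum} express a dichotomy.
If few harmonic Ritz values have modulus below $|z|$, then vanishing to high order at the origin makes a polynomial small at $z$, so $\Psi_t/\Phi_t$ is small.
If many do, then the quadrature rule has already converged at $z$, so $1/\Phi_t$ is small.

To make this precise, let $r_t$ be the element of $\Pol_t$ of least norm with $r_t(0)=1$, and put $\rho_t:=\|r_t\|^2$.
This is a MINRES residual polynomial.
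It is orthogonal to $x\Pol_{t-1}$, and consequently
\begin{equation}\label{eq:pyth}
1=\rho_1\geq\rho_2\geq\cdots\geq\rho_k>0,\qquad\|r_{t'}-r_t\|^2=\rho_{t'}-\rho_t\quad(t'\leq t).
\end{equation}
Define a linear operator on the $(t-1)$-dimensional space $x\Pol_{t-1}$ by
\[
H_t(xq):=q-q(0)\,r_t,\qquad q\in\Pol_{t-1}.
\]
Thus $H_t$ divides by $x$ and then projects orthogonally onto $x\Pol_{t-1}$.
In particular,
\begin{equation}\label{eq:form}
\langle xp,H_t(xq)\rangle=\int x\,\overline p\,q\dd\mu_k ,
\end{equation}
so $H_t$ is self-adjoint.
Order its eigenvalues so that $|h_{t,1}|\geq\cdots\geq|h_{t,t-1}|$, and set $h_{t,j}:=0$ for $j\geq t$.
The reciprocals of the nonzero eigenvalues are harmonic Ritz values, and parts (a) and (b) below are familiar in that language \cite{PPV95}.

\begin{lemma}\label{lem:harm}
The following hold.
\begin{enumerate}
\item[(a)] The eigenvalues of $H_t$ are simple, and $r_t(x)=\prod_j(1-h_{t,j}x)$.
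In particular, if $t>\ell$ then $h_{t,j}\neq0$ for $j\leq\ell-1$.
\item[(b)] If $t'\leq t$, then $|h_{t',j}|\leq|h_{t,j}|$ for all $j$.
\item[(c)] Let $t>\ell$, and let $\varphi$ be a polynomial of degree at most $\ell-1$ with $|\varphi|\leq1$ on the eigenvalues of $H_t$.
Then $|\varphi(1/z)|^2\,\Psi_t(z)\leq\Phi_t(z)$ for all $z\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation $H_t(xq)=h\,xq$ reads $(1-hx)q=q(0)r_t$.
It determines $q$ up to a scalar, so the eigenvalues are simple.
It also shows that $r_t(1/h)=0$ if $h\neq0$, and that $\deg r_t\leq t-2$ if $h=0$.
The nonzero eigenvalues therefore account for all zeros of $r_t$.

(b) By \eqref{eq:form}, $H_{t'}$ is a compression of $H_t$, and compression does not increase singular values.

(c) Let $p\in x^\ell\Pol_{t-\ell}$.
By the definition of $H_t$ we have $H_t^jp=p/x^j$ for $j\leq\ell-1$.
So $\varphi(H_t)p$ is the polynomial $\varphi(1/x)p(x)$.
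It belongs to $\Pol_t$ and has norm at most $\|p\|$, whence $|\varphi(1/z)p(z)|^2\leq\Phi_t(z)\|p\|^2$.
Now maximize over $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A contour integral for $f$ involves all scales of $|z|$, and bounding each scale separately would cost a logarithm of the condition number.
To avoid this, we charge the error made at each scale to the decrease of the MINRES residual at that scale.

\begin{proof}
Assume $\|f\|_\infty=1$, and let $\ell<t\leq k$.
The rational function $w_tD_t$ has only simple real poles, and it has none at the origin because $w_t(0)=0$.
It is $O(|z|^{-2})$ at infinity, since $D_t(z)=O(|z|^{-2t-1})$ by \eqref{eq:exact}.
The sum of the residues of $fw_tD_t$ is $\delta_t(f)$.
Apply the residue theorem in the half-planes $\pm\operatorname{Re}z>\eta$ and let $\eta\downarrow0$.
Using conjugate symmetry and Lemma~\ref{lem:weyl}, we obtain
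\begin{equation}\label{eq:contour}
|\delta_t(f)|\leq\frac1\pi\int_{-\infty}^\infty|w_t(\ii y)D_t(\ii y)|\dd y
\leq\frac2\pi\int_0^\infty\frac{|w_t(\ii y)|}{\Phi_t(\ii y)}\,\frac{\mathrm dy}y .
\end{equation}

\emph{Grouping the steps.}
For $i\in\mathbb Z$ define
\[
I_i:=\{t\leq k:\ 2^i\leq|h_{t,1}|<2^{i+1}\},
\qquad
\Delta_i:=\sum_{t\in I_{i-1}\cup I_i}(\rho_{t-1}-\rho_t).
\]
Every $t>\ell$ lies in exactly one $I_i$, and $\sum_i\Delta_i\leq2$ by \eqref{eq:pyth}.
Fix $i$, an index $t\in I_i$ with $t>\ell$, and $y>0$.
Put
\[
Y:=4^iy^2,\qquad\xi_j:=\frac{y^2h_{t,j}^2}{1+y^2h_{t,j}^2},\qquad\xi:=\frac{\xi_3+\cdots+\xi_{\nu+2}}\nu\in(0,1),
\]
and note that $Y\leq y^2h_{t,1}^2<4Y$.

\emph{The first hypothesis of Lemma~\ref{lem:sum}.}
The polynomial $\varphi(h):=\prod_{j=1}^{\nu+2}(1-h^2/h_{t,j}^2)$ has degree $2\nu+4\leq\ell-1$.
It vanishes at the first $\nu+2$ eigenvalues of $H_t$ and takes values in $[0,1]$ at the others.
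Moreover, $\varphi(1/(\ii y))=\prod_{j=1}^{\nu+2}\xi_j^{-1}$.
By Lemma~\ref{lem:harm}(c), the inequality $\xi_2\leq\xi_1$, and the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:A}
\frac{\Psi_t(\ii y)}{\Phi_t(\ii y)}\leq\prod_{j=1}^{\nu+2}\xi_j^2\leq\left(\frac{4Y}{1+4Y}\right)^4\xi^{2\nu}.
\end{equation}

\emph{The second hypothesis.}
Let $t'$ be the largest index with $|h_{t',1}|<2^{i-1}$; it exists because $h_{1,1}=0$.
By Lemma~\ref{lem:harm}(b) we have $t'<t$, and all of $t'+1,\ldots,t$ lie in $I_{i-1}\cup I_i$.
So $\|r_t-r_{t'}\|^2\leq\Delta_i$ by \eqref{eq:pyth}.
Since $|h_{t',1}|\leq|h_{t,1}|/2$, parts (a) and (b) of Lemma~\ref{lem:harm} give
\[
\frac{|r_{t'}(\ii y)|^2}{|r_t(\ii y)|^2}=\prod_j\frac{1+y^2h_{t',j}^2}{1+y^2h_{t,j}^2}\leq\frac{1+y^2h_{t,1}^2/4}{1+y^2h_{t,1}^2}=1-\tfrac34\xi_1\leq\left(1-\tfrac38\xi_1\right)^2 .
\]
Using $r_t-r_{t'}$ in the definition of $\Phi_t$, we find
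\[
\Delta_i\,\Phi_t(\ii y)\geq|r_t(\ii y)-r_{t'}(\ii y)|^2\geq\tfrac9{64}\,\xi_1^2\,|r_t(\ii y)|^2=\tfrac9{64}\,\xi_1^2\prod_j(1-\xi_j)^{-1}.
\]
Keep only the factors with $j=1$ and $3\leq j\leq\nu+2$.
The function $u\mapsto(1+u)/u^2$ is decreasing, and its value at $u=y^2h_{t,1}^2$ is $(1-\xi_1)/\xi_1^2$.
So $(1-\xi_1)/\xi_1^2\leq(1+4Y)/Y^2$, and the arithmetic-geometric mean inequality yields
\begin{equation}\label{eq:B}
\frac1{\Phi_t(\ii y)}\leq\frac{64}9\,\Delta_i\,\frac{1+4Y}{Y^2}\,(1-\xi)^\nu .
\end{equation}

\emph{Summing.}
The factors in front of $\xi^{2\nu}$ in \eqref{eq:A} and $(1-\xi)^\nu$ in \eqref{eq:B} are the same for all $t$ in $J_i:=\{t\in I_i:t>\ell\}$.
By Lemma~\ref{lem:sum},
\[
\bigg(\sum_{t\in J_i}\frac{|w_t(\ii y)|^2}{\Phi_t(\ii y)^2}\bigg)^{1/2}\leq\frac{128}3\,\frac Y{(1+4Y)^{3/2}}\,\sqrt{2\Delta_i}\,\binom{3\nu}\nu^{-1/2}.
\]
We have $\int_0^\infty Y(1+4Y)^{-3/2}\dd y/y=\frac12\int_0^\infty(1+4Y)^{-3/2}\dd Y=\frac14$.
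So \eqref{eq:contour} and Minkowski's integral inequality give
\[
\bigg(\sum_{t\in J_i}\delta_t(f)^2\bigg)^{1/2}\leq\frac{64}{3\pi}\sqrt{2\Delta_i}\,\binom{3\nu}\nu^{-1/2}.
\]
Square and sum over $i$.
Since $\sum_i2\Delta_i\leq4$ and $128/(3\pi)<14$, the first inequality of the theorem follows from \eqref{eq:error}.

The numbers $\binom{3\nu}\nu$ begin $3,15,84$, and the ratio of consecutive terms, $3\cdot\frac{3\nu+2}{2\nu+2}\cdot\frac{3\nu+1}{2\nu+1}$, increases with $\nu$.
Hence $\binom{3\nu}\nu\geq15\,(3/2)^{4\nu-8}$ for all $\nu\geq1$.
The second inequality follows because $2\nu\geq\ell-6$ and $14\,(3/2)^{10}/\sqrt{15}<210$.
\end{proof}

\section{Bounds for other matrix functions}

\subsection{Stieltjes functions}

A Stieltjes function has the form $f(x)=\int(x+s)^{-1}\dd\sigma(s)$, where $\sigma$ is a positive measure on $[0,\infty)$ for which the integral converges when $x>0$.
As in \cite{CP26}, let $\mathcal S$ be the set of $f$ such that $f(x)$ or $f(x)/x$ is Stieltjes.
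It contains $\log(1+x)$ and $x^\gamma$ for $-1\leq\gamma<1$.
These functions need not be bounded, but they admit a better estimate than Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stieltjes}
Let $\vec A$ be positive definite, $f\in\mathcal S$, and $\ell\geq2$. Then, for every $k$,
\[
\|\lan_k(f)-\zs_k(f,\ell)\|_2\leq\eta_\ell\,\|f(\vec A)\|_2,
\qquad
\eta_\ell:=\sqrt2\,\binom{4\ell-4}{2\ell-2}^{-1/2}\leq10\,\ell^{1/4}\,4^{-\ell}.
\]
\end{theorem}

\begin{proof}
Fix $s>0$ and $t>\ell$.
By \eqref{eq:form}, all $t-1\geq\ell$ eigenvalues of $H_t$ are at least $1/\lmax$.
Put $\xi_j:=sh_{t,j}/(1+sh_{t,j})$, and let $\xi$ be the mean of $\xi_1,\ldots,\xi_{\ell-1}$.
Lemma~\ref{lem:harm}(c) with $\varphi(h)=\prod_{j=1}^{\ell-1}(1-h/h_{t,j})$ gives
\[
\frac{\Psi_t(-s)}{\Phi_t(-s)}\leq\prod_{j=1}^{\ell-1}\xi_j^2\leq\xi^{2\ell-2}.
\]
Since $\|r_t\|\leq1$, Lemma~\ref{lem:harm}(a) gives
\[
\frac1{\Phi_t(-s)}\leq\frac1{r_t(-s)^2}\leq\prod_{j=1}^\ell(1-\xi_j)^2\leq\left(\frac\lmax{\lmax+s}\right)^2(1-\xi)^{2\ell-2}.
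\]
Let $f_s(x):=1/(x+s)$.
By \eqref{eq:gD}, $\delta_t(f_s)=-w_t(-s)D_t(-s)$.
Lemmas~\ref{lem:weyl} and~\ref{lem:sum} now show that
\begin{equation}\label{eq:shift}
\bigg(\sum_t\delta_t(f_s)^2\bigg)^{1/2}\leq\frac{\eta_\ell}{\lmin+s}\cdot\frac\lmax{\lmax+s}.
\end{equation}
This also holds for $s=0$, where the left side vanishes.

If $f$ is Stieltjes, we drop the last factor of \eqref{eq:shift} and integrate against $\sigma$, which bounds the error by $\eta_\ell f(\lmin)=\eta_\ell\|f(\vec A)\|_2$.
If $f(x)/x$ is Stieltjes, we use that $xf_s(x)=1-sf_s(x)$ and $\delta_t(1)=0$.
The error for $xf_s(x)$ is then at most $\eta_\ell\lmax/(\lmax+s)$, and integration gives $\eta_\ell f(\lmax)=\eta_\ell\|f(\vec A)\|_2$.
The estimate for $\eta_\ell$ follows from $\binom{2j}j\geq4^j/(2\sqrt j)$.
\end{proof}

Chen and Persson \cite[Theorem 1]{CP26}, improving on \cite{Sch25}, prove that for $f\in\mathcal S$ and positive definite $\vec A$, the 2-norm error of $\lan_k(f)$ is at most $\frac12(\kappa^{1/2}+\kappa^{-1/2})$ times the smallest error attainable in $\K_k$, where $\kappa=\lmax/\lmin$.
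By the triangle inequality, this guarantee is available in a single pass and in memory independent of $\kappa$.

\begin{corollary}\label{cor:opt}
Under the hypotheses of Theorem~\ref{thm:stieltjes},
\[
\|f(\vec A)\vec b-\zs_k(f,\ell)\|_2\leq\frac{\kappa^{1/2}+\kappa^{-1/2}}2\min_{\vec x\in\K_k}\|f(\vec A)\vec b-\vec x\|_2+10\,\ell^{1/4}4^{-\ell}\,\|f(\vec A)\|_2 .
\]
\end{corollary}

\subsection{Functions analytic in a sector}

Analyticity in a full half-plane is not essential.
For $0<\omega\leq\pi/2$, let $\Sigma_\omega$ be the set of $z\neq0$ with $|\arg(z)|<\omega$ or $|\arg(-z)|<\omega$.
A function on $\Sigma_\omega$ is handled by smoothing it in the variable $\log|x|$ before running the algorithm.

\begin{corollary}\label{cor:sector}
Let $f$ be analytic and bounded by one on $\Sigma_\omega$, let $f(0)$ be arbitrary, and let $0<\eps\leq1/2$.
There are an explicit function $g$, depending only on $f$, $\omega$, and $\eps$, and an integer $\ell=O\big(\omega^{-1}\log(1/(\omega\eps))\big)$ such that $\|\lan_k(f)-\zs_k(g,\ell)\|_2\leq\eps$ for every symmetric $\vec A$ and every $k$.
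\end{corollary}

\begin{proof}
The functions $F_\pm(u):=f(\pm e^u)$ are analytic and bounded by one for $|\operatorname{Im}u|<\omega$.
With $\tau:=(2/\omega)\log(6/(\omega\eps))$, define the entire functions
\[
G_\pm(v):=\int_\R F_\pm(u)\,\chi(v-u)\dd u,\qquad\chi(u):=\frac{\sin(\tau u)}{\pi u}\,e^{-u^2}.
\]
Since $|\sin(\tau u)/u|\leq\tau e^{\tau|\operatorname{Im}u|}$, we have $|G_\pm(v)|\leq\pi^{-1/2}e^{\pi^2/4}\tau e^{\pi\tau/2}\leq7\tau e^{\pi\tau/2}$ for $|\operatorname{Im}v|\leq\pi/2$.
For real $v$, a change of variable and a shift of the path give
\[
G_\pm(v)=\int_{\operatorname{Im}u=-\omega/2}F_\pm(v-u)\,e^{-u^2}\,\frac{e^{\ii\tau u}-e^{-\ii\tau u}}{2\pi\ii u}\dd u .
\]
In the term containing $e^{\ii\tau u}$, move the path to $\operatorname{Im}u=\omega/2$.
The pole at the origin contributes $F_\pm(v)$, and each of the two remaining integrals has modulus at most $e^{\omega^2/4}e^{-\tau\omega/2}/(\sqrt\pi\,\omega)$.
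Hence $|G_\pm-F_\pm|\leq(3/\omega)e^{-\tau\omega/2}=\eps/2$ on $\R$.

Set $g(\pm z):=G_\pm(\log z)$ for $\operatorname{Re}z>0$, and $g(0):=f(0)$.
Then $|f-g|\leq\eps/2$ on $\R$, so $\|\lan_k(f)-\lan_k(g)\|_2\leq\eps/2$.
By Theorem~\ref{thm:main}, it suffices to take $\ell\ge7$ with $210\,(2/3)^\ell\cdot7\tau e^{\pi\tau/2}\leq\eps/2$.
\end{proof}

For example, the Gaussian $e^{-\beta x^2}$ and the Fermi--Dirac function $1/(1+e^{\beta x})$ are bounded on $\Sigma_{\pi/4}$ by constants that do not depend on $\beta>0$.
For both, $O(\log(1/\eps))$ vectors suffice for every value of $\beta$.

\section{Implementations using constant memory}\label{sec:const}

\subsection{Trading vectors for matrix-vector products}

Apart from terms involving the last two Lanczos vectors, the space $\W_k$ is generated by applying powers of $\vec A$ to a single vector.
We can therefore store a few of its basis vectors and recover the effect of the others by Horner's rule, in the manner of Paterson and Stockmeyer \cite{PaSt73}.
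We state this with a general polynomial in place of $x^\ell$.

\begin{theorem}\label{thm:const}
Let $N$ be a real polynomial of degree $d$ with $1\leq d\leq k$, and put $\vec z_t:=\vec A^{t-d-1}N(\vec A)\vec b$ for $d<t\leq k$.
Let $\vec x\in\K_k$ be such that $\vec Q_k^\T\vec x$ can be computed from $\vec T_k$, and $\vec z_t^\T\vec x$ can be computed from $\vec T_t$ for each $t$.
Then, for any $m\geq1$, the vector $\vec x$ can be computed with $m+5$ vectors and $k+\lceil d/m\rceil-1$ matrix-vector products.
\end{theorem}

\begin{proof}
The vector $\vec z_t$ lies in $\K_t$ but not in $\K_{t-1}$, and by \eqref{eq:exact} its coordinates are known at step $t$.
So the equations $\vec z_t^\T\vec y=\vec z_t^\T\vec x$ for an unknown $\vec y=\sum_{t=d+1}^k\gamma_t\vec q_{t-1}$ form a nonsingular triangular system, in which $\gamma_t$ is determined at step $t$.
We accumulate $\vec y$ while Lanczos runs.
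The difference $\vec x-\vec y$ lies in the $d$-dimensional space $\W$ of vectors in $\K_k$ that are orthogonal to all the $\vec z_t$.

Let $L(p)$ be the coefficient of $x^{d-1}$ in the remainder of $p$ modulo $N$.
Write $\vec q_i=p_i(\vec A)\vec b$, and define
\[
\vec v_j:=\sum_{i=0}^{k-1}L(x^jp_i)\,\vec q_i,
\qquad\text{so that}\qquad
\vec v_j^\T p(\vec A)\vec b=L(x^jp)\quad(p\in\Pol_k).
\]
Each $\vec v_j$ can also be accumulated while Lanczos runs.
It lies in $\W$, because $L$ vanishes on multiples of $N$.
The matrix $[L(x^{i+j})]_{0\le i,j<d}$ has ones on its antidiagonal and zeros above it, so $\vec v_0,\ldots,\vec v_{d-1}$ form a basis of $\W$.
Moreover, for $p\in\Pol_{k-1}$ we have $(\vec A\vec v_j)^\T p(\vec A)\vec b=L(x^{j+1}p)=\vec v_{j+1}^\T p(\vec A)\vec b$.
Since $\vec A\vec v_j\in\K_{k+1}$, it follows that
\begin{equation}\label{eq:chain}
\vec v_{j+1}-\vec A\vec v_j\in\spn\{\vec q_{k-1},\vec q_k\},
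\end{equation}
with coefficients that can be read off from $\vec T_k$ and $\beta_{k-1}$.

Put $a:=\lceil d/m\rceil$, and store only $\vec v_0,\vec v_a,\ldots,\vec v_{(m-1)a}$.
Each of $\vec v_0,\ldots,\vec v_{d-1}$ is reached from a stored vector by at most $a-1$ uses of \eqref{eq:chain}.
Hence $\vec x=\sum_{j=0}^{a-1}\vec A^j\vec c_j$, where each $\vec c_j$ is a known linear combination of the $m$ stored vectors and $\vec y$, $\vec q_{k-1}$, $\vec q_k$.
Horner's rule evaluates this sum with $a-1$ products and two work vectors.
\end{proof}

Recall from \cite{CGMM23} that if $r=\tilde M/\tilde N$ and $\tilde N(\vec A)$ is positive definite, then the Lanczos-OR iterate is the best approximation to $r(\vec A)\vec b$ from $\K_k$ in the $\tilde N(\vec A)$-norm.

\begin{corollary}\label{cor:const}
For any $m\geq1$, each of the following can be computed with $m+5$ vectors.
\begin{enumerate}
\item[(a)] The iterate $\zs_k(f,\ell)$, using $k+\lceil\min\{k,\ell\}/m\rceil-1$ products.
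\item[(b)] The iterate $\lan_k(f)$ for an arbitrary $f$, using $k+\lceil k/m\rceil-1$ products.
\item[(c)] The Lanczos-OR iterate, using $k'+\lceil d/m\rceil-1$ products.
Here $d:=\deg\tilde N\ge1$ and $k':=k+\lfloor d/2\rfloor$, and we assume $\deg\tilde M\leq d\leq k$ and $\dim\K_{k'}=k'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (b), take $N(x)=x^k$, so that there are no vectors $\vec z_t$.
This also gives (a) when $\ell\geq k$.
When $\ell<k$, take $N(x)=x^\ell$.
Then $\vec z_t$ is a known combination of $\vec w_{\ell+1},\ldots,\vec w_t$, and $\vec w_j^\T\zs_k(f,\ell)=\int fw_j\dd\mu_j$ is known at step $j$.

For (c), the iterate $\vec x\in\K_k$ is characterized by $\vec Q_k^\T(\tilde N(\vec A)\vec x-\tilde M(\vec A)\vec b)=\vec 0$.
These equations involve only the numbers $\vec b^\T\vec A^j\vec b$ with $j\leq2k-2+d<2k'$, which $\vec T_{k'}$ determines.
With $N=\tilde N$ and $d<t\leq k'$, they give $\vec z_t^\T\vec x=\vec b^\T\vec A^{t-d-1}\tilde M(\vec A)\vec b$, which $\vec T_t$ determines.
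Apply Theorem~\ref{thm:const} with $k'$ in place of $k$.
\end{proof}

Together with Theorems~\ref{thm:main} and~\ref{thm:stieltjes}, part (a) proves that \eqref{eq:tradeoff} is sufficient.
In particular, the guarantee of Corollary~\ref{cor:opt} is attained with six vectors and at most $k+\ell-1$ products.

\subsection{Some remarks on finite precision arithmetic}\label{sec:fp}

Computed Lanczos vectors lose orthogonality, but Algorithm~\ref{alg:zs} does not depend on their orthogonality.
Suppose it is fed arbitrary unit vectors $\vec q_0,\ldots,\vec q_{k-1}$ and an arbitrary symmetric tridiagonal $\vec T_k$ with positive off-diagonal entries.
Its operations on long vectors are linear, with coefficients that depend only on $\vec T_k$.
It therefore returns $\vec Q_k\vec c$, where $\vec c$ is the Lanczos-ZS iterate for the pair $(\vec T_k,\vec e_0)$.
Our theorems apply to this pair, and
\[
\|\vec Q_kf(\vec T_k)\vec e_0-\vec Q_k\vec c\|_2\leq\sqrt k\,\|f(\vec T_k)\vec e_0-\vec c\|_2 .
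\]
So even a complete loss of orthogonality costs at most $O(\log k)$ more vectors.
This argument assumes that the small computations with $\vec T_t$ are accurate.
Their size is independent of $n$, so they may be done in higher precision, but we have not analyzed how much precision they need.

The construction in Theorem~\ref{thm:const} uses bases that can be very badly conditioned.
We make no claim about its numerical stability.

\section{Lower bounds and comparison to related algorithms}\label{sec:lower}

\subsection{A matching lower bound}

We use a model that restricts only the handling of long vectors.

\begin{definition}
An \emph{$m$-vector KSM} is a deterministic algorithm with $m$ registers, each holding a vector in $\R^n$.
Initially one register holds $\vec b$ and the others hold $\vec 0$.
The algorithm may compute inner products of registers, and may overwrite a register with a linear combination of the registers or with $\vec A$ times such a combination.
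It may store any number of scalars and compute with them arbitrarily.
Its output is a linear combination of the registers.
\end{definition}

All of the methods mentioned in this paper fit this description.

\begin{theorem}\label{thm:lower}
Let $f(x)=x^{-1/2}$ with $\vec A$ positive definite, or $f(x)=\sign(x)$ with $\vec A$ nonsingular.
Fix $n\geq k\geq2$, $E\geq0$, and $0\leq\eps<1$.
Suppose an $m$-vector KSM uses at most $k+E$ products, and returns a vector within $\eps\|f(\vec A)\|_2$ of $\lan_k(f)$ whenever $\dim\K_k=\dim\K_{k+1}=k$. Then
\[
(m+1)(E+2)\geq\min\left\{k-1,\ \left\lfloor\tfrac1{19}\log_{10}(1/\eps)\right\rfloor\right\}.
\]
\end{theorem}

This proves that \eqref{eq:tradeoff} is necessary; we have not tried to optimize the constant $19$.
For $\eps=0$ the right side is $k-1$, so the $k/m$ extra products in Corollary~\ref{cor:const}(b) are optimal to leading order when $m$ and $k/m$ are large.
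On the instances in the theorem, $\lan_k(f)=f(\vec A)\vec b$.
The bound therefore applies to any method with a guarantee like Corollary~\ref{cor:opt}, whatever factor multiplies the optimal error.

The hard instances differ only in the last diagonal entry of $\vec T_k$, which is hidden until the $k$-th product.
We first show that varying such an entry moves the answer in every direction.
Let $\vec S$ be the $d\times d$ tridiagonal matrix with diagonal entries $4$ and off-diagonal entries $1/2$, write $\vec e:=\vec e_{d-1}$, and set
\[
\vec B(\alpha):=\begin{bmatrix}\vec S&\gamma\vec e\\ \gamma\vec e^\T&\alpha\end{bmatrix},\qquad\gamma^2=\tfrac14\,10^{-9d}.
\]
Either sign of $\gamma$ is allowed.
For $x^{-1/2}$, let $\mathcal A:=[3,5]$ and let $\Gamma$ be the circle $|z-4|=2$.
For the sign function, let $\mathcal A$ and $\Gamma$ also contain the reflections of these sets through the origin.

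\begin{lemma}\label{lem:rank}
For every unit vector $\vec v\in\R^d$ there is $\alpha\in\mathcal A$ with
\[
\left|\vec v^\T\big([f(\vec B(\alpha))\vec e_0]_{:d}-f(\vec S)\vec e_0\big)\right|\geq\tfrac12\,10^{-18d}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\vec S$ lie in $[3,5]$, and those of $\vec B(\alpha)$ lie within $|\gamma|\leq1/2$ of $\mathcal A$.
Let $\vec R(z):=(z\vec I-\vec S)^{-1}$.
On $\Gamma$ we have $|f|\leq1$, $\|\vec R\|_2\leq1$, and $|z-\alpha|\geq1$.
The leading $d\times d$ block of $(z\vec I-\vec B(\alpha))^{-1}$ is
\[
\vec R+\frac{\gamma^2\,\vec R\vec e\vec e^\T\vec R}{z-\alpha-\gamma^2\vec e^\T\vec R\vec e},
\]
and replacing the denominator by $z-\alpha$ changes this by at most $2\gamma^4$ in norm.
Let $U_j$ be the Chebyshev polynomials of the second kind, and put $U(z):=U_d(z-4)$ and $v(z):=\sum_{j<d}[\vec v]_jU_j(z-4)$.
Their recurrence gives $[\vec R\vec e]_j=2U_j(z-4)/U(z)$.
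As $\Gamma$ has length at most $8\pi$, Cauchy's formula shows that the inner product in the lemma is within $8\gamma^4$ of $4\gamma^2Z(\alpha)$, where
\[
Z(\alpha):=\frac1{2\pi\ii}\oint_\Gamma\frac{f(z)v(z)}{U(z)^2(z-\alpha)}\dd z .
\]
Since $(U(z)^2-U(\alpha)^2)/(z-\alpha)$ is a polynomial in $\alpha$ of degree less than $2d$, Cauchy's formula also gives $U^2Z=fv-g$ on $\mathcal A$, for a real polynomial $g$ of degree less than $2d$.

We claim that $\delta:=\max_{\mathcal A}|fv-g|\geq34^{-4d}$.
The polynomials $U_j(x-4)$ are orthonormal for a probability measure on $[3,5]$, so $\max_{[3,5]}|v|\geq1$.
We use Chebyshev's inequality: a polynomial of degree at most $j$ that is bounded by one on $[-1,1]$ is bounded by $(2|x|)^j$ at real $x$ with $|x|\geq1$.

For the sign function, $|v-g|\leq\delta$ on $[3,5]$ and $|v+g|\leq\delta$ on $[-5,-3]$.
So $|v+g|\leq18^{2d}\delta$ on $[3,5]$, and hence $1\leq18^{2d}\delta$.
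For $x^{-1/2}$, the polynomial $P(s):=v(s^2)-s\,g(s^2)$ has degree less than $4d$ and is bounded by $\sqrt5\,\delta$ on $[\sqrt3,\sqrt5]$.
Every point of $[-\sqrt5,-\sqrt3]$ is within $17$ half-lengths of the center of that interval, so $|P|\leq34^{4d}\delta$ on both intervals.
Since $2v(s^2)=P(s)+P(-s)$, we get $1\leq34^{4d}\delta$.
This proves the claim.

Finally, $|U|\leq20^d$ on $\mathcal A$, and $34^4\cdot20^2<10^9$.
So some $\alpha\in\mathcal A$ has $|Z(\alpha)|\geq10^{-9d}$, and for this $\alpha$ we have $4\gamma^2|Z(\alpha)|-8\gamma^4\geq\frac12\,10^{-18d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be the minimum in the statement, and suppose that $(m+1)(E+2)<d$.
We may take $n=k$, since for larger $n$ we can append a block $4\vec I$ to $\vec A$ and zeros to $\vec b$.

\emph{The instances.}
We construct $k\times k$ unreduced symmetric tridiagonal matrices $\vec A(\alpha)=\vec A(0)+\alpha\,\vec e_{k-1}\vec e_{k-1}^\T$ such that, for all $\alpha\in\mathcal A$, the matrix $\vec A(\alpha)$ is admissible for $f$, $\|f(\vec A(\alpha))\|_2\leq1$, and
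\begin{equation}\label{eq:pad}
\big\|[f(\vec A(\alpha))\vec e_0]_{:d}-[f(\vec B(\alpha))\vec e_0]_{:d}\big\|_2\leq\tfrac14\,10^{-18d}.
\end{equation}
If $k=d+1$, take $\vec A(\alpha)=\vec B(\alpha)$.
Otherwise, let $\vec C$ be the tridiagonal matrix of order $a:=k-d-1$ with diagonal entries $3$ and off-diagonal entries $1$.
Its eigenvalues exceed one, and $[\vec C^{-1}]_{0,a-1}\neq0$.
Choose $\theta>0$ with $\theta^2|[\vec C^{-1}]_{0,a-1}|=|\gamma|$, and put $c:=\theta^2[\vec C^{-1}]_{0,0}=\theta^2[\vec C^{-1}]_{a-1,a-1}$.
For a large parameter $\lambda$, let
\[
\vec A(\alpha):=\begin{bmatrix}
\vec S+c\,\vec e\vec e^\T&\theta\sqrt\lambda\,\vec e\vec e_0^\T&\vec 0\\
\theta\sqrt\lambda\,\vec e_0\vec e^\T&\lambda\vec C&\theta\sqrt\lambda\,\vec e_{a-1}\\
\vec 0&\theta\sqrt\lambda\,\vec e_{a-1}^\T&\alpha+c
\end{bmatrix}.
\]
Eliminate the middle block of $z\vec I-\vec A(\alpha)$.
As $\lambda\to\infty$ we have $\lambda(z\vec I-\lambda\vec C)^{-1}\to-\vec C^{-1}$.
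So the Schur complement tends to $z\vec I-\vec B(\alpha)$ with $\gamma=-\theta^2[\vec C^{-1}]_{0,a-1}$, uniformly for $\alpha\in\mathcal A$ and bounded $z$.
By Rouch\'e's theorem, for large $\lambda$ the matrix $\vec A(\alpha)$ has $d+1$ eigenvalues inside $\Gamma$.
By interlacing, its other $a$ eigenvalues are at least $\lambda$.
This gives admissibility and the norm bound.

Let $\vec P$ be the spectral projector for the eigenvalues inside $\Gamma$.
Integrating the inverse of the Schur complement over $\Gamma$ shows that $[f(\vec A(\alpha))\vec P\vec e_0]_{:d}\to[f(\vec B(\alpha))\vec e_0]_{:d}$ and $\vec e_0^\T\vec P\vec e_0\to1$, uniformly in $\alpha$.
The second limit says that $\|\vec e_0-\vec P\vec e_0\|_2\to0$.
Hence \eqref{eq:pad} holds once $\lambda$ is large enough.

\emph{The possible outputs.}
Run the algorithm on $\vec A(\alpha)$ and $\vec b=\vec e_0$.
The input to the $j$-th product is supported on the first $j$ entries, so the first $k-1$ products do not involve $\alpha$.
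Let $\mathcal Y$ be the span of the registers just before the $k$-th product, or at termination if there is no such product.
Then $\mathcal Y$ does not depend on $\alpha$, and $\dim\mathcal Y\leq m$.
At most $E+1$ products remain, so for every $\alpha$ the output lies in
\[
\mathcal V:=\sum_{j=0}^{E+1}\vec A(0)^j\mathcal Y+\spn\{\vec A(0)^j\vec e_{k-1}:0\leq j\leq E\}.
\]
We have $\dim\mathcal V+1\leq(m+1)(E+2)<d$.
So some unit vector $\vec v\in\R^d$ is orthogonal to $f(\vec S)\vec e_0$ and to $[\vec x]_{:d}$ for all $\vec x\in\mathcal V$.
Since $\lan_k(f)=f(\vec A(\alpha))\vec e_0$, the accuracy of the algorithm implies
\[
\big|\vec v^\T[f(\vec A(\alpha))\vec e_0]_{:d}\big|\leq\eps\leq10^{-19d}\qquad\text{for all }\alpha\in\mathcal A .
\]
By Lemma~\ref{lem:rank} and \eqref{eq:pad}, the left side is at least $\frac14\,10^{-18d}$ for some $\alpha$, a contradiction.
\end{proof}

\subsection{Comparison to related algorithms}\label{sec:compare}

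The closest earlier method is that of Casulli and Simunec \cite{CS24}, which has since been adapted to Lyapunov equations and eigenvalue problems \cite{CHK25,CKS26}.
It compresses the Lanczos basis onto a rational Krylov subspace of the small projected matrix.
When $\vec T_t$ is invertible and $t\geq\ell$, our retained space is of exactly this type, with every pole at the origin:
\[
\W_t=\vec Q_t\spn\{\vec T_t^{-1}\vec e_{t-1},\ldots,\vec T_t^{-\ell}\vec e_{t-1}\}.
\]
The error analysis of \cite{CS24} goes through uniform approximation of $f$ by rational functions with the chosen poles.
For the sign function, such an analysis cannot give fewer than $\Omega(\log(\kappa)\log(1/\eps))$ vectors for any choice of poles.
Theorem~\ref{thm:main} uses instead that the Lanczos process itself damps the scales it has already resolved.

Lanczos-ZS also has disadvantages.
It evaluates $f$ on the full matrices $\vec T_t$, whereas the small problems in \cite{CS24} have bounded size.
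In addition, Zolotarev's approximations have good constants, so when $\kappa$ is moderate and known they may need fewer vectors than our bounds guarantee.
We have not compared the methods experimentally.

Checkpoints have been used before to run the segments of a second Lanczos pass in parallel; see \cite[Section 6.3.1]{Chen24}.
That approach regenerates the discarded Lanczos vectors, while Corollary~\ref{cor:const}(b) never forms them again.
Finally, the dimension count in Theorem~\ref{thm:lower} is in the spirit of rank arguments from realization theory, which are applied to first-order methods with fixed coefficients in \cite{VGGT26}.
Our setting differs in that the algorithm may adapt to the data, err by $\eps$, and spend extra products.

\section{Outlook}

Several questions remain open.
\begin{itemize}
\item What is the best constant in front of $\log(1/\eps)$ for a single pass? Can shifts chosen from the Ritz values improve on the rate $4^{-\ell}$ of Theorem~\ref{thm:stieltjes}?
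\item Can the small computations in Algorithm~\ref{alg:zs} be carried out stably in working precision, at a cost per step that does not grow with $k$?
\item Is the constant-memory end of \eqref{eq:tradeoff} attainable by a numerically stable algorithm?
\item What replaces $\log(1/\eps)$ in \eqref{eq:tradeoff} for oscillatory functions such as $\cos(\tau x)$, which are unbounded in every sector?
\item Does Theorem~\ref{thm:main} extend to block Lanczos with $O(\log(1/\eps))$ stored blocks?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Akh65} N.~I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver \& Boyd, 1965.

\bibitem{ACGMM24} N.~Amsel, T.~Chen, A.~Greenbaum, C.~Musco, and C.~Musco, \emph{Nearly optimal approximation of matrix functions by the Lanczos method}, NeurIPS, 2024. arXiv:2303.03358.

\bibitem{Bor00} A.~Bori\c{c}i, \emph{Fast methods for computing the Neuberger operator}, in Numerical Challenges in Lattice Quantum Chromodynamics, Springer, 2000, pp.~40--47.

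\bibitem{CHK25} A.~A. Casulli, F.~Hrobat, and D.~Kressner, \emph{Lanczos with compression for symmetric matrix Lyapunov equations}, 2025. arXiv:2505.22498.

\bibitem{CKS26} A.~A. Casulli, D.~Kressner, and N.~Shao, \emph{Lanczos with compression for symmetric eigenvalue problems}, 2026. arXiv:2602.20948.

\bibitem{CS24} A.~A. Casulli and I.~Simunec, \emph{A low-memory Lanczos method with rational Krylov compression for matrix functions}, 2024. arXiv:2403.04390.

\bibitem{Chen24} T.~Chen, \emph{The Lanczos algorithm for matrix functions: a handbook for scientists}, 2024. arXiv:2410.11090.

\bibitem{CGMM23} T.~Chen, A.~Greenbaum, C.~Musco, and C.~Musco, \emph{Low-memory Krylov subspace methods for optimal rational matrix function approximation}, SIAM J. Matrix Anal. Appl., 44 (2023), pp.~670--692. arXiv:2202.11251.

\bibitem{CP26} T.~Chen and D.~Persson, \emph{Optimal near-optimality bounds for the Lanczos method for matrix functions}, 2026. arXiv:2608.07160.

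\bibitem{DK89} V.~Druskin and L.~Knizhnerman, \emph{Two polynomial methods of calculating functions of symmetric matrices}, USSR Comput. Math. Math. Phys., 29 (1989), pp.~112--121.

\bibitem{FGS14} A.~Frommer, S.~G\"uttel, and M.~Schweitzer, \emph{Convergence of restarted Krylov subspace methods for Stieltjes functions of matrices}, SIAM J. Matrix Anal. Appl., 35 (2014), pp.~1602--1624.

\bibitem{FS08} A.~Frommer and V.~Simoncini, \emph{Matrix functions}, in Model Order Reduction: Theory, Research Aspects and Applications, Springer, 2008, pp.~275--303.

\bibitem{GM09} G.~H. Golub and G.~Meurant, \emph{Matrices, Moments and Quadrature with Applications}, Princeton University Press, 2010.

\bibitem{GS21} S.~G\"uttel and M.~Schweitzer, \emph{A comparison of limited-memory Krylov methods for Stieltjes functions of Hermitian matrices}, SIAM J. Matrix Anal. Appl., 42 (2021), pp.~83--107.

\bibitem{HS52} M.~R. Hestenes and E.~Stiefel, \emph{Methods of conjugate gradients for solving linear systems}, J. Res. Nat. Bur. Standards, 49 (1952), pp.~409--436.

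\bibitem{New64} D.~J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J., 11 (1964), pp.~11--14.

\bibitem{PPV95} C.~C. Paige, B.~N. Parlett, and H.~A. van der Vorst, \emph{Approximate solutions and eigenvalue bounds from Krylov subspaces}, Numer. Linear Algebra Appl., 2 (1995), pp.~115--133.

\bibitem{PS75} C.~C. Paige and M.~A. Saunders, \emph{Solution of sparse indefinite systems of linear equations}, SIAM J. Numer. Anal., 12 (1975), pp.~617--629.

\bibitem{PaSt73} M.~S. Paterson and L.~J. Stockmeyer, \emph{On the number of nonscalar multiplications necessary to evaluate polynomials}, SIAM J. Comput., 2 (1973), pp.~60--66.

\bibitem{Saad92} Y.~Saad, \emph{Analysis of some Krylov subspace approximations to the matrix exponential operator}, SIAM J. Numer. Anal., 29 (1992), pp.~209--228.

\bibitem{Sch25} M.~Schweitzer, \emph{Near instance optimality of the Lanczos method for Stieltjes and related matrix functions}, SIAM J. Matrix Anal. Appl., 46 (2025). arXiv:2503.04427.

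\bibitem{Sor92} D.~C. Sorensen, \emph{Implicit application of polynomial filters in a $k$-step Arnoldi method}, SIAM J. Matrix Anal. Appl., 13 (1992), pp.~357--385.

\bibitem{EFLSV02} J.~van den Eshof, A.~Frommer, T.~Lippert, K.~Schilling, and H.~A. van der Vorst, \emph{Numerical methods for the QCD overlap operator. I. Sign-function and error bounds}, Comput. Phys. Commun., 146 (2002), pp.~203--224.

\bibitem{VGGT26} P.~Vernimmen, F.~Glineur, B.~Goujaud, and A.~B. Taylor, \emph{Limited-memory first-order methods: identification, reconstruction, $H$-duality and application to optimized methods}, 2026. arXiv:2611.21611.

\bibitem{Zol77} E.~I. Zolotarev, \emph{Application of elliptic functions to questions of functions deviating least and most from zero}, Zap. Imp. Akad. Nauk St. Petersburg, 30 (1877), pp.~1--59.

\end{thebibliography}

\end{document}
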